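\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\sing}{\mathrm{Sing}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}

\newtheorem{theo}{Theorem}
\newtheorem{coro}{Corollary}[section]
\newtheorem{prop}[coro]{Proposition}
\newtheorem{lemm}[coro]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[coro]{Definition}

\title{Free planar actions and actions on the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a countable group acting freely on the plane by orientation preserving homeomorphisms. Suppose that $G$ contains the Klein bottle group or, more generally, that for one of its elements some two points cannot be joined by fewer than twenty translation domains. We prove that the action preserves a family of pairwise non-crossing separating sets, and that $G$ acts faithfully on the circle with every element having a fixed point. Nothing is assumed about the rest of the group. In particular $G$ is circularly orderable, and it is left-orderable if it has no non-abelian free subgroup.
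\end{abstract}

\section{Introduction}

By H\"older's theorem, a group acting freely on the line is abelian. Which groups act freely on the plane? (In this paper all actions are by orientation preserving homeomorphisms, with no smoothness.) Torsion is excluded. Le Roux \cite{LeR11} asked for further obstructions, and found some by studying the Klein bottle group
$$K=\langle a,b \mid aba^{-1}=b^{-1}\rangle .$$
He showed that, in a free action of $K$, the element $a$ is conjugate to a translation and $b$ is not. He deduced that two particular torsion free groups, each assembled from two copies of $K$, have no free action. Behind his work lies a question of Calegari: does every finitely generated group of homeomorphisms of the disk act faithfully on the circle? For arbitrary actions the answer has since turned out to be negative \cite{Hyd19,Tri19}.

We prove that, in a free action, one copy of $K$ controls the entire group. If a countable group $G$ acts freely on the plane and contains $K$, then
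\begin{itemize}
\item the action preserves a kind of lamination, whose leaves are closed connected sets separating the plane;
\item $G$ acts faithfully on the circle, and each element has a fixed point there;
\item if $G$ has no non-abelian free subgroup, it acts faithfully on the line.
\end{itemize}
The subgroup $K$ serves only to provide one element with enough Reeb components, and the conclusions hold as soon as there is such an element. We have not been able to remove this last hypothesis; see section~\ref{ss.open}.

\bigskip

Here is a family of actions to keep in mind. Take a countable torsion free abelian group $A\neq 0$, an automorphism $\phi$ of $A$, and an injective morphism $\lambda:A\to\bbR$. Put $\lambda_{2k}=\lambda\circ\phi^{-k}$ and $\lambda_{2k+1}=-\lambda_{2k}$. For $j\in\bbZ$, let $Q_j$ be a copy of the quadrant $[0,+\infty)^2\setminus\{0\}$, on which $c\in A$ acts by the matrix $\mathrm{diag}(e^{\lambda_j(c)},e^{\lambda_{j+1}(c)})$. Gluing the vertical half-axis of $Q_j$ to the horizontal half-axis of $Q_{j+1}$ gives a plane. Together with the shift $Q_j\to Q_{j+2}$, we get a free action of $A\rtimes_\phi\bbZ$; the case $A=\bbZ$, $\phi=-1$ is the group $K$. On each $Q_{2k}$ a non-zero element of $A$ is a linear saddle, and the half-axes form an invariant family of disjoint lines. In a general action the sets which replace these half-axes may be very wild, and the other elements of the group have no obvious reason to respect them. The heart of the paper is the proof that at least one of the two half-axes of a saddle is never crossed by its images.

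\paragraph{Earlier work}
Calegari \cite{Cal04} proved that a group of $C^1$ diffeomorphisms of the plane with a bounded orbit is circularly orderable; see also Mann \cite{Man12}. A non-trivial free action has no bounded orbit, so these results do not apply. We rely on Le Roux's theory of Reeb components \cite{LeR05,LeR10,LeR11}, which concerns one homeomorphism at a time. Our way of producing a bounded orbit is a topological horseshoe argument, in the ``stretching along paths'' form of \cite{KY01,PZ04}. The passage from a non-crossing family to a circle follows the spirit of Kaplan's work on plane foliations \cite{Kap40} and of Calegari and Dunfield's work on laminations \cite{CD03}. Statements of \cite{LeR11} are numbered as in its arXiv version.

\section{Results}

\subsection{Main result, first consequences}

A \emph{Brouwer homeomorphism} is an orientation preserving homeomorphism $b$ of the plane with no fixed point. A \emph{translation domain} of $b$ is an invariant, connected, simply connected open set on which $b$ is conjugate to a translation. These domains cover the plane. Following \cite{LeR05}, the \emph{translation distance} $d_b(x,y)$ between distinct points is the least number of translation domains whose union is connected and contains $x$ and $y$. We call $\sup d_b$ the \emph{translation diameter} of $b$.

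A \emph{ray} is a proper embedding of $[0,+\infty)$ in the plane.

\begin{defi}
A \emph{wall} is a closed connected set $W\subset\bbR^2$ together with two distinct components $U,V$ of its complement, its \emph{sides}, such that $\partial U=\partial V=W$ and each side contains a ray. Two walls \emph{cross} if each side of the first meets each side of the second.
\end{defi}

A properly embedded line is a wall. In general a wall need not be locally connected, and it may have other complementary components.

\begin{theo}\label{theo.main}
Let $G$ be a countable group acting freely on the plane. Assume that some non-trivial element of $G$
\begin{enumerate}
\item[(i)] is conjugate in $G$ to its inverse, or
\item[(ii)] has translation diameter at least $20$.
\end{enumerate}
Then there is a wall which crosses none of its images under $G$, and $G$ has a faithful action on the circle in which every element has a fixed point.
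\end{theo}

The constant $20$ is not optimal. Hypothesis (i) says that $G$ contains $K$, and it is a special case of (ii). Indeed, suppose $aba^{-1}=b^{-1}$ with $b\neq1$. By \cite[Theorem~1, Corollary~2.3 and Lemma~2.8]{LeR11}, the quotient $\bbR^2/\langle a^2\rangle$ is an annulus, and $b$ induces a homeomorphism of its two-point compactification whose only fixed points are the two ends, each of even index. Now if an orientation preserving homeomorphism of the sphere has exactly two fixed points, of index different from $1$, then one of its lifts to the universal cover of their complement has infinite translation diameter (\cite{LeR10}; see the summary in \cite[section~1.4]{LeR05}). Here the lifts are the elements $a^{2k}b$, which belong to $G$.

\begin{coro}\label{coro.line}
Under the hypotheses of Theorem~\ref{theo.main}, if $G$ has no non-abelian free subgroup, then $G$ is left-orderable. If $G$ is amenable, it is locally indicable.
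\end{coro}

\begin{proof}
By Margulis' theorem \cite{Mar00}, the action on the circle preserves a probability measure. A circle homeomorphism which has a fixed point fixes the support of each of its invariant measures pointwise. So $G$ has a global fixed point, and acts faithfully on the complementary line. Left-orderable amenable groups are locally indicable \cite{Mor06}.
\end{proof}

\begin{coro}\label{coro.obstruction}
A group containing $K$ has no free action on the plane in each of the following cases:
\begin{itemize}
\item it is finitely generated and amenable, with finite abelianization;
\item it has a countable subgroup with no faithful action on the circle.
\end{itemize}
\end{coro}

The first case includes the crystallographic group $G_1$ of \cite{LeR11}. The second includes every lattice of $SL(n,\bbR)$, $n\geq3$, which contains $K$ \cite{Ghy99}. It also includes $K*\Gamma$ and $K\times\Gamma$ when $\Gamma$ is the fundamental group of the Weeks manifold \cite{CD03}.

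The amenability assumption in Corollary~\ref{coro.line} cannot be dropped. The preimage in $\widetilde{SL}(2,\bbR)$ of the $(2,3,7)$ triangle group is perfect. It acts freely on the universal cover of $\bbR^2\setminus\{0\}$, and it satisfies (ii), because a suitable lift of a hyperbolic matrix acts as a bi-infinite chain of saddles.

\subsection{Walls and Reeb components}

A couple $(x,y)$ is \emph{singular} for a Brouwer homeomorphism $b$ if, for all neighbourhoods $D$ of $x$ and $D'$ of $y$, the set $b^n(D)$ meets $D'$ for infinitely many $n>0$. We write $\sing(b)$ for the set of singular couples.

\begin{defi}
A \emph{pair of Reeb walls} for $b$ consists of two walls $W^-,W^+$, with $b$-invariant sides $U^-,V^-$ and $U^+,V^+$, such that
$$W^+\subset U^-,\qquad W^-\subset U^+,\qquad W^-\times W^+\subset\sing(b).$$
\end{defi}

The two half-axes bounding $Q_0$ in the introduction are an example. Theorem~\ref{theo.main} is the combination of the next three statements.

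\begin{prop}\label{prop.walls}
A Brouwer homeomorphism of translation diameter at least $20$ has a pair of Reeb walls.
\end{prop}

\begin{theo}\label{theo.crossing}
Let $G$ act freely on the plane, and let $W^-,W^+$ be a pair of Reeb walls for some $b\in G$. Then at least one of these two walls crosses none of its images under $G$.
\end{theo}

\begin{theo}\label{theo.circle}
Let a countable group $G$ act freely on the plane, and assume that some wall crosses none of its images. Then $G$ has a faithful action on the circle in which every element has a fixed point.
\end{theo}

So the conclusions of Theorem~\ref{theo.main} hold whenever one element has a pair of Reeb walls, whatever its translation diameter.

\subsection{What is not proved}\label{ss.open}

We do not know whether every group acting freely on the plane is circularly orderable. Theorem~\ref{theo.main} shows that, in a countable counterexample, all non-trivial elements would have translation diameter less than $20$. Our method says nothing when every element is conjugate to a translation. Nor do we know whether Corollary~\ref{coro.line} gives left-orderability in the presence of free subgroups. Finally, orderability does not characterize the groups acting freely: the group $G_2$ of \cite{LeR11} is left-orderable and has no free action.

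\section{Preliminaries for the proof of Theorem~\ref{theo.main}}

\subsection{Brouwer homeomorphisms}

Let $b$ be a Brouwer homeomorphism. A set is \emph{free} if it is disjoint from its image under $b$. The first three facts below are classical; see \cite{Fra88,Gui94} and \cite[section~2]{LeR05}.

\begin{enumerate}
\item[(B1)] Every orbit tends to infinity, in both time directions. A free arc is disjoint from all its iterates, and so is every small enough disk around a given point.
\item[(B2)] Every point lies on a properly embedded line contained in a translation domain.
\item[(B3)] If $(x,y)$ is singular and $D,D'$ are neighbourhoods of $x,y$, then $b^n(D)$ meets $D'$ for \emph{all} large $n$.
\end{enumerate}

The set $\sing(b)$ is closed, and invariant under $b\times\mathrm{Id}$ and $\mathrm{Id}\times b$. If $(x,y)$ is singular, a translation domain containing one of the two points has the other one in its closure, but does not contain it.

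For a free compact connected set $k$, let $\lim^+k$ be the set of accumulation points in the plane of the sequence $(b^n(k))_{n\geq0}$. Proposition~3.3 of \cite{LeR11} states the following: if a free compact connected set $k'$ meets both $\lim^+k$ and the component of $\bbR^2\setminus\lim^+k$ containing $k$, then $b^n(k)$ meets $k'$ for all large $n$. A translation domain containing $k$ lies in this component. Hence:

\begin{enumerate}
\item[(B4)] Let $k,k'$ be free compact connected sets, with $k$ contained in a translation domain $O$. If $k'$ meets both $O$ and $\lim^+k$, then $b^n(k)$ meets $k'$ for all large $n$.
\end{enumerate}

\subsection{Some plane topology}

A \emph{proper path} is a proper continuous map $\Lambda:\bbR\to\bbR^2$. For $p,q$ outside its image, let $i_\Lambda(p,q)$ be the algebraic intersection number of $\Lambda$ with any path from $p$ to $q$. This number is locally constant in $p$ and $q$. In particular it vanishes if $p$ and $q$ lie in a connected set disjoint from $\Lambda$.

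Finitely many pairwise disjoint rays can be made radial by an orientation preserving homeomorphism. This gives them a circular order $c$, which depends only on their germs at infinity. If we join the germs of $\rho_2$ and $\rho_3$ to form a line, then $c(\rho_1,\rho_2,\rho_3)=\pm1$ records on which side of this line $\rho_1$ ends.

A \emph{rectangle} is a closed Jordan domain whose boundary is cut into four edges, named left, bottom, right and top. An arc in the rectangle is \emph{horizontal} if it joins the left and right edges, and \emph{vertical} if it joins the other two. We move rectangles by homeomorphisms together with the names of their edges.

\begin{lemm}\label{lem.rectangle}
\begin{enumerate}
\item Let $A_1,A_2,B_1,B_2$ be arcs or closed disks, with $A_1\cap A_2=B_1\cap B_2=\emptyset$ and $A_i\cap B_j\neq\emptyset$ for all $i,j$. Then there is a rectangle whose bottom, top, left and right edges lie in $A_1,A_2,B_1,B_2$ respectively.
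\item An arc which meets every horizontal arc of a rectangle contains a vertical arc of it. The same holds with ``horizontal'' and ``vertical'' exchanged.
\end{enumerate}
\end{lemm}

\begin{proof}
For the first point, choose in each $A_i$ an arc from $B_1$ to $B_2$ whose interior misses $B_1\cup B_2$. Joining the endpoints inside $B_1$ and inside $B_2$ gives the required Jordan curve. For the second, a compact subset of a square which meets every horizontal arc contains a continuum joining bottom and top. A continuum contained in an arc is a subarc.
\end{proof}

\subsection{Existence of Reeb walls}

In \cite{LeR05}, a \emph{Reeb component} for $(x,y)$ is a couple $(F,F')$ of disjoint non-empty closed connected sets such that
\begin{itemize}
\item $F$ contains $x$, or separates $x$ from $F'\cup\{y\}$;
\item $F'$ contains $y$, or separates $y$ from $F\cup\{x\}$;
\item $F\times F'$ or $F'\times F$ is contained in $\sing(b)$.
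\end{itemize}
The first main theorem of that paper says that \emph{exactly $d_b(x,y)-1$ Reeb components for $(x,y)$ are minimal for inclusion.}

\begin{proof}[Proof of Proposition~\ref{prop.walls}]
All distances are translation distances. If $(x,y)$ is singular, every translation domain containing $x$ meets every translation domain containing $y$. So if $E,E'$ are non-empty and $E\times E'\subset\sing(b)$, then $E\cup E'$ has diameter at most $3$.

Choose $x_0,\dots,x_{20}$ with $d_b(x_i,x_j)=|i-j|$. There are $19$ minimal Reeb components for $(x_0,x_{20})$. Those which come within distance $4$ of $x_0$ lie in the ball of radius $7$ about $x_0$. The points $x_9$ and $x_{20}$ are joined by a chain of translation domains outside this ball. These components are therefore also minimal Reeb components for $(x_0,x_9)$, so there are at most $8$ of them. The same bound holds near $x_{20}$. Hence some component $(F,F')$ is at distance at least $5$ from both $x=x_0$ and $y=x_{20}$. After exchanging the roles of $x$ and $y$ if needed, $F\times F'\subset\sing(b)$.

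Let $E,E'$ be the closures of the unions of the iterates of $F$ and $F'$. They are invariant and $E\times E'\subset\sing(b)$, so they are disjoint. They are at distance at least $2$ from $x$ and $y$. Thus every translation domain containing $x$ or $y$ misses $E\cup E'$.

Let $Z^-$ be the component of $\bbR^2\setminus E$ containing $x$. It contains a translation domain, so it is invariant. It misses $F'\cup\{y\}$; being open and invariant, it misses $E'$. The translation domains containing $y$ lie in another component of $\bbR^2\setminus E$, so they miss $\overline{Z^-}$. Define
\begin{itemize}
\item $U^-$, the component of $\bbR^2\setminus\overline{Z^-}$ containing $y$;
\item $V^-$, the component of $\bbR^2\setminus\overline{U^-}$ containing $Z^-$;
\item $W^-=\partial U^-$.
\end{itemize}
Then $W^-\subset\partial Z^-\subset E$ and $W^-=\partial V^-$. The closed sets $\overline{U^-}$ and $\bbR^2\setminus U^-$ are connected and cover the plane. By unicoherence their intersection $W^-$ is connected. The set $U^-$ contains the translation domains through $y$, and $V^-$ contains those through $x$. So both are invariant, and both contain rays by (B2). Thus $W^-$ is a wall with invariant sides.

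Define $W^+\subset E'$ symmetrically, with sides $U^+\ni x$ and $V^+\ni y$. The connected set $Z^-$ contains $x$ and misses $W^+$, so it lies in $U^+$. Since $W^-\subset\overline{Z^-}$ and $W^-\cap W^+=\emptyset$, we get $W^-\subset U^+$. Likewise $W^+\subset U^-$.
\end{proof}

\subsection{An orbit that runs along a wall}

A \emph{transversal} to a wall with sides $U,V$ is a proper path $\Lambda$ such that $\Lambda(t)\in U$ for $t$ near $-\infty$ and $\Lambda(t)\in V$ for $t$ near $+\infty$. The next lemma provides an orbit going from one end of the wall to the other. For the edges of the minimal Reeb components along an infinite geodesic, a sharper result is proved in \cite{LeR05}. We give a direct argument.

\begin{lemm}\label{lem.orbit}
Let $W$ be a wall whose sides are invariant under a Brouwer homeomorphism $b$. There is a point $x\in W$ such that, for every transversal $\Lambda$, we have $i_\Lambda(b^{-k}x,b^kx)\neq0$ for all large $k$.
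\end{lemm}

\begin{proof}
The difference of two transversals $\Lambda,\Lambda'$ is the sum of a proper path in $U$, a proper path in $V$ and a compact cycle. The first two miss the connected set $W$. Hence
\begin{equation}\label{eq.transversal}
i_\Lambda(p,q)=i_{\Lambda'}(p,q)\quad\text{for all $p,q\in W$ outside some compact set.}
\end{equation}

Fix a transversal $L$ which is an embedded line, and let $\epsilon$ be the indicator function of the half-plane on its left. The wall is unbounded on each side of $L$, since otherwise a distant path on that side would join $U$ to $V$ without meeting $W$. Apply \eqref{eq.transversal} to $L$ and $b^{-1}(L)$. As $b$ preserves the orientation, $\epsilon\circ b-\epsilon$ is constant on $W$ near infinity. The constant is $0$, because $\epsilon$ takes both values there.

Choose a continuous function $f:W\to\bbR$ equal to $\epsilon$ near infinity. Then $\varphi=f\circ b-f$ has compact support, and for $z\in W$ and $k$ large,
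$$\epsilon(b^kz)-\epsilon(b^{-k}z)=\sum_{n\in\bbZ}\varphi(b^nz).$$
By \eqref{eq.transversal}, it is enough to find $z$ for which this sum is not zero. Suppose that it always vanishes. Set $u(x)=\sum_{n\geq0}\varphi(b^nx)$ for $x\in W$, and $u(\infty)=0$.

We claim that $u$ is continuous on $W\cup\{\infty\}$. Let $x_j\to x$. By (B1), the number of visits of an orbit to the support of $\varphi$ is uniformly bounded. After extraction, the non-negative visiting times of $x_j$ split into finitely many clusters. Inside a cluster the differences of times do not depend on $j$, and the gaps between clusters tend to infinity. Consider a cluster whose first time $n_j$ tends to infinity. We may assume that $b^{n_j}x_j$ converges to some $z\in W$. The contribution of this cluster to $u(x_j)$ then tends to $\sum_{n\in\bbZ}\varphi(b^nz)=0$. The contribution of the bounded times tends to $u(x)$. This proves the claim.

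Now $f(x)+u(x)=\lim_{n\to+\infty}\epsilon(b^nx)$ is continuous with values in $\{0,1\}$, hence constant on $W$. But near infinity it coincides with $\epsilon$, which takes both values. This is a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{theo.main}}

\subsection{One of the two walls is never crossed}

We prove Theorem~\ref{theo.crossing}. The idea comes from the linear saddle. There, a high power of $b$ carries a thin rectangle running along $W^-$ to a thin rectangle running along $W^+$, and exchanges the long and the short direction. If some image of $W^+$ crosses $W^+$, a long arc near $W^+$ can be moved onto the short direction of such a rectangle. Then $b^{-n}$ makes it long near $W^-$. If an image of $W^-$ also crosses $W^-$, we can do the same there and come back. The resulting element of $G$ has a bounded forward orbit, which is impossible.

For wild walls we have no control on the shape of these rectangles, and one of them might go around the end of another instead of crossing it. So we use two rectangles. The first is chosen without any care. The second is adapted to the first by means of Lemma~\ref{lem.orbit}.

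\bigskip

Let $x_0\in W^-$ and $y_0\in W^+$ be given by Lemma~\ref{lem.orbit}. Fix translation domains $O^-\ni x_0$ and $O^+\ni y_0$ for $b$. Since $W^-\times W^+\subset\sing(b)$, the domain $O^-$ misses $W^+$ and accumulates on all of it. The connected set $V^-\cup W^-$ also misses $W^+$, because $W^+\subset U^-$. Both sets contain $x_0\in U^+$. With the symmetric statements, we get
\begin{equation}\label{eq.position}
O^-\cup V^-\subset U^+,\qquad O^+\cup V^+\subset U^-,\qquad W^+\subset\overline{O^-},\qquad W^-\subset\overline{O^+}.
\end{equation}
Moreover $O^-$ meets $V^-$, and $O^+$ meets $V^+$.

A \emph{minus-arc} is a free arc contained in $O^-$ which starts in $O^+$ and meets $W^-$ exactly at its final point. A \emph{plus-arc} is defined by exchanging the signs. By \eqref{eq.position}, every neighbourhood of a point of $W^-\cap O^-$ contains a minus-arc, and similarly for plus-arcs. Also by \eqref{eq.position}, \emph{these arcs and all their iterates are disjoint from $V^-\cup V^+$.}

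\begin{lemm}\label{lem.meet}
If $A$ is a minus-arc and $B$ is a plus-arc, then $b^n(A)$ meets $B$ for all large $n$.
\end{lemm}

\begin{proof}
Let $x,y$ be the final points of $A,B$. Let $D\subset O^+$ be a free closed disk with $y$ in its interior. Since $(x,y)$ is singular, the sets $b^{-n}(D)$ accumulate at $x$. The arc $A$ contains $x$ and meets $O^+$. By (B4) applied to $b^{-1}$, the set $b^n(A)$ meets $D$ for all large $n$. As $D$ can be arbitrarily small, $y\in\lim^+A$. The arc $B$ contains $y$ and meets $O^-$, so a second application of (B4) gives the result.
\end{proof}

\begin{lemm}\label{lem.barrier}
Let $P$ be a rectangle with left edge in $O^-$ and right edge in $V^+$. Then there are disjoint plus-arcs $B_1,B_2$ and a compact set $C\subset O^-$ with the following property. Suppose a rectangle $R$ has its left and right edges in $B_1$ and $B_2$, and its other two edges miss $C\cup V^-\cup V^+$. Then every horizontal arc of $R$ meets every horizontal arc of $P$.
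\end{lemm}

\begin{proof}
Let $C$ be the union of the left edge of $P$ and a path in $O^-$ from this edge to a point of $V^-$. Let $T_1$ be the union of $C$ and a path in $V^-$ going properly from that point to infinity. Let $T_2$ be the union of the right edge of $P$ and a path in $V^+$ going properly from this edge to infinity. The sets $T_1\subset U^+$ and $T_2\subset V^+$ are closed, connected and unbounded.

Each horizontal arc $\gamma$ of $P$ extends, through $T_1$ and $T_2$, to a transversal $\Lambda_\gamma$ of $W^+$. We choose these extensions so that any two differ by a cycle contained in the disk $P$. Then, for $p,q\notin P\cup T_1\cup T_2$, the number $i_{\Lambda_\gamma}(p,q)$ does not depend on $\gamma$. By the choice of $y_0$, for $k$ large the points $p=b^{-k}y_0$ and $q=b^ky_0$ lie outside $P\cup T_1\cup T_2$, and this number is not zero. Choose disjoint disks around $p$ and $q$ which miss $P\cup T_1\cup T_2$, and plus-arcs $B_1,B_2$ inside them. Every path from $B_1$ to $B_2$ meets every $\Lambda_\gamma$.

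Let $R$ be as in the statement. Its boundary misses $T_1$ and $T_2$. These sets are connected and unbounded, so they miss $R$. A horizontal arc of $R$ joins $B_1$ to $B_2$, so it meets $\Lambda_\gamma$, and it can do so only on $\gamma$.
\end{proof}

Replacing $b$ by $b^{-1}$ gives the symmetric statement. Let $P'$ be a rectangle with bottom edge in $O^+$ and top edge in $V^-$. Then there are disjoint minus-arcs $A_1,A_2$ and a compact set $C'\subset O^+$ such that the following holds. If a rectangle has its bottom and top edges in $A_1$ and $A_2$, and its other edges miss $C'\cup V^-\cup V^+$, then each of its vertical arcs meets each vertical arc of $P'$.

\begin{proof}[Proof of Theorem~\ref{theo.crossing}]
Suppose that $s(W^+)$ crosses $W^+$ and that $t(W^-)$ crosses $W^-$, with $s,t\in G$.

The connected set $V^+$ meets both sides of $s(W^+)$, so it meets $s(W^+)$. For the same reason, each side of $s(W^+)$ meets $W^+$. Since $W^+\subset\overline{O^-}$, the connected set $O^-$ meets both sides of $s(W^+)$, and so it too meets $s(W^+)$. We can therefore choose small closed disks $B_1^0,B_2^0$, centered at points of $W^+$, with
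$$s(B_1^0)\subset O^-,\qquad s(B_2^0)\subset V^+.$$
Symmetrically, we choose closed disks $A_1^0,A_2^0$, centered at points of $W^-$, with
$$t(A_1^0)\subset O^+,\qquad t(A_2^0)\subset V^-.$$
By \eqref{eq.position}, the two disks of each pair are disjoint.

By (B3) there is an $m$ such that each $b^m(A_i^0)$ meets each $B_j^0$. Lemma~\ref{lem.rectangle} gives a rectangle $R_0$ with bottom, top, left and right edges in $b^m(A_1^0)$, $b^m(A_2^0)$, $B_1^0$, $B_2^0$. Put
$$P=s(R_0),\qquad P'=tb^{-m}(R_0).$$
Apply Lemma~\ref{lem.barrier} to $P$, and its symmetric version to $P'$. We obtain $B_1,B_2,C$ and $A_1,A_2,C'$.

Let $n$ be any large enough integer. By Lemma~\ref{lem.meet}, each $b^n(A_i)$ meets each $B_j$. Since $A_i$ and $C$ are compact subsets of the translation domain $O^-$, the arc $b^n(A_i)$ misses $C$. Likewise $b^{-n}(B_j)$ misses $C'$. Let $R_1$ be a rectangle with bottom, top, left and right edges in $b^n(A_1)$, $b^n(A_2)$, $B_1$, $B_2$. Lemma~\ref{lem.barrier} applies to $R_1$, and its symmetric version applies to $b^{-n}(R_1)$. With the second point of Lemma~\ref{lem.rectangle}, we conclude that
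\begin{itemize}
\item every horizontal arc of $P$ contains a vertical arc of $R_1$;
\item every vertical arc of $b^{-n}(R_1)$ contains a horizontal arc of $P'$.
\end{itemize}
Consequently the element
$$w_n=b^m\,t^{-1}\,b^{-n}\,s$$
sends some subarc of any horizontal arc of $R_0$ onto a horizontal arc of $R_0$. Iterating gives a decreasing sequence of subarcs. A point in their intersection has its forward $w_n$-orbit in $R_0$. By (B1), $w_n$ is not a Brouwer homeomorphism, and since the action is free, $w_n=1$. This holds for two consecutive values of $n$, which forces $b=1$, a contradiction.
\end{proof}

\subsection{From a wall to the circle}

We prove Theorem~\ref{theo.circle}. Let $U,V$ be the sides of a wall $W$ which crosses none of its images. Consider the countable set of \emph{sides}
$$\cS=\{g(U),\,g(V)\ :\ g\in G\}.$$
Each $X\in\cS$ is open and connected, contains a ray, and has connected complement. We write $X^*$ for the other side of some image of $W$ of which $X$ is a side. If there are several choices, any will do.

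\begin{lemm}\label{lem.position}
Two sides $X,Y$ are disjoint, or one contains the other, or else $X^*\subset Y$ and $Y^*\subset X$.
\end{lemm}

\begin{proof}
Suppose that $X$ meets $Y$ and that neither contains the other. Then $X$ meets $\partial Y=\partial Y^*$, so it meets $Y^*$. Likewise $Y$ meets $X^*$. The two walls do not cross, so $X^*\cap Y^*=\emptyset$. Thus $X^*$ is connected, meets $Y$ and misses $\partial Y$, which gives $X^*\subset Y$. The other inclusion is symmetric.
\end{proof}

For pairwise disjoint sides, set $c(X_1,X_2,X_3)=c(\rho_1,\rho_2,\rho_3)$, where $\rho_i\subset X_i$ is a ray. This does not depend on the rays. Indeed, suppose two rays in $X_1$ gave different values. Joining them inside $X_1$ gives a proper path $\Lambda$ with $i_\Lambda(p_2,p_3)\neq0$ for points $p_2\in\rho_2$, $p_3\in\rho_3$. This is impossible, because $\bbR^2\setminus X_1$ is connected.

\begin{lemm}\label{lem.order}
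The set $\cS$ has a $G$-invariant circular order. It agrees with $c$ on pairwise disjoint sides, and the terms of a strictly decreasing sequence of sides occur in the order of their indices.
\end{lemm}

\begin{proof}
Call \emph{filter} a non-empty subset $e$ of $\cS$ such that any side containing a member of $e$ is a member, and any two members contain a third. Let $\cE$ be the set of maximal filters. By Zorn's lemma, each side belongs to some element of $\cE$.

We claim that \emph{if $e\in\cE$ and $X\notin e$, then some member of $e$ is disjoint from $X$.} Suppose not. No member of $e$ is contained in $X$, so by Lemma~\ref{lem.position} each member contains $X$ or $X^*$. Since any two members contain a third, they all contain the same one of these two sides, say $Z$. By maximality, $e$ is the filter of all sides containing $Z$, so $Z\in e$. But $X\notin e$, and $X^*$ is disjoint from $X$. This contradiction proves the claim.

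It follows that finitely many distinct elements $e_i$ of $\cE$ have pairwise disjoint members $X_i\in e_i$. The formula $c(e_1,e_2,e_3)=c(X_1,X_2,X_3)$ does not depend on the choices, as one sees by passing to smaller members. It defines a $G$-invariant circular order on $\cE$.

For $X\in\cS$, let $J_X=\{e\in\cE : X\in e\}$. This set is non-empty, and so is its complement, which contains $J_{X^*}$. It is an interval. Indeed, let $e_1,e_3\in J_X$ and $e_2,e_4\notin J_X$ be distinct. We may choose $X_1,X_3\subset X$ and, by the claim, $X_2,X_4$ disjoint from $X$. Then
$$c(e_1,e_2,e_4)=c(X,X_2,X_4)=c(e_3,e_2,e_4),$$
so $e_1,e_2,e_3,e_4$ do not occur in this circular order.

A \emph{cut} of $\cE$ is a linear order inducing $c$. The cuts form a circularly ordered set; they are the places where the circle can be opened. Let $\kappa(X)$ be the unique cut for which $J_X$ is an initial interval. The map $\kappa$ is $G$-equivariant. If $\kappa(X)=\kappa(Y)$, then one interval contains the other, say $J_X\subset J_Y$. So $X$ meets $Y$. We cannot have $Y^*\subset X$, since this would give $J_{Y^*}\subset J_Y$. By Lemma~\ref{lem.position}, one of $X,Y$ contains the other.

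Each fiber of $\kappa$ is thus totally ordered by inclusion. Order $\cS$ circularly according to $\kappa$, listing each fiber from larger to smaller sides. Disjoint sides have disjoint intervals and nested sides have nested intervals, which gives the two stated properties.
\end{proof}

\begin{lemm}\label{lem.stabilizer}
The stabilizer $H$ of $V$ in $G$ is left-orderable.
\end{lemm}

\begin{proof}
The complement of $V$ is connected and unbounded, so $V$ is itself a plane. Let $c_V$ be the circular order on germs of rays of this plane. Choose a half-open arc $\alpha\subset V$ converging to a point $p\in W$; it is a ray of $V$. Choose also a ray $\rho$ of $\bbR^2$ contained in $V$. The action is free, so the points $h(p)$, $h\in H$, are distinct. Hence the germs of $\rho$ and of the arcs $h(\alpha)$ are pairwise disjoint. Define a total order on $H$ by
$$h<h'\iff c_V(\rho,h(\alpha),h'(\alpha))=1.$$

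This order does not depend on $\rho$. Otherwise two such rays, joined inside $V$, would form a proper path $\Lambda$ with $i_\Lambda(h(p),h'(p))\neq0$, whereas $W$ is connected and misses $\Lambda$. An element of $H$ preserves $c_V$ and carries $\rho$ to another such ray. So the order is left-invariant.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo.circle}]
By Lemma~\ref{lem.stabilizer}, the cosets $gH$ carry linear orders which are preserved by left multiplication. Insert the coset $gH$ just after $g(V)$ in the circular order of $\cS$. We obtain a countable circularly ordered set $\Omega=\cS\sqcup G$, on which $G$ acts faithfully. The lexicographic product $\Omega\times\bbQ$ is a countable dense circular order, so it is isomorphic to $\bbQ/\bbZ$, and its automorphisms extend to the circle. This gives a faithful action of $G$ on $\bbS^1$, together with an equivariant order preserving injection $\iota:\cS\to\bbS^1$.

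It remains to see that each $g\neq1$ has a fixed point on $\bbS^1$. Apply Lemma~\ref{lem.position} to $V$ and $g(V)$. Either one of them contains the other, or one of the sides $U,V$ is disjoint from its image under $g$.

In the first case we may assume $g(V)\subset V$, replacing $g$ by $g^{-1}$ if needed. By Lemma~\ref{lem.order}, the sequence $\iota(g^n(V))$, $n\geq0$, is constant, or is monotone and makes at most one turn. It converges to a fixed point of $g$.

In the second case, let $X$ be a side with $g(X)\cap X=\emptyset$, and let $\rho\subset X$ be a ray. Every arc in $X$ is free for $g$, so by (B1) the sides $g^n(X)$ are pairwise disjoint. Suppose that $g$ has no fixed point on $\bbS^1$. Then every short enough arc of $\bbS^1$ is disjoint from its image. The orbit of $\iota(X)$ is infinite, so two of its points bound such an arc. Thus, for some $i\neq j$, the four rays
$$g^i(\rho),\quad g^j(\rho),\quad g^{i+1}(\rho),\quad g^{j+1}(\rho)$$
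are disjoint and occur in this circular order. Make them radial. Near infinity, $g$ sends the closed sector from the first ray to the second into the closed sector from the third to the fourth. So a neighbourhood of infinity in the first sector is free for $g$. For $p$ far enough along $\rho$, it contains an arc joining $g^i(p)$ to $g^j(p)$. This free arc meets one of its iterates, which contradicts (B1).
\end{proof}

Proposition~\ref{prop.walls} and Theorems~\ref{theo.crossing} and~\ref{theo.circle} together prove Theorem~\ref{theo.main}.

\end{document}
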